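\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Res}{\mathrm{Res}}

\title{\large Magic-faced hypercubes of every order, and the enumeration of most-perfect magic hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypercube of order $k$ and dimension $n$ with entries $1,\dots,k^n$ is \emph{magic-faced} if all of its $2\times2$ blocks have the same sum. Bhargava recently classified those of order $2$. We treat every order. For each $k$, we prove that the magic-faced hypercubes of all sufficiently large dimensions are produced, each exactly once, from finitely many seeds by an explicit construction. This gives an exact formula for their number as a sum over the seeds, and an asymptotic formula as $n\to\infty$, which we make fully explicit when $k$ is a power of $2$. The finiteness rests on Smyth's lower bound for the Mahler measure of a nonreciprocal polynomial.

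We also classify and count the most-perfect magic hypercubes of every order and dimension. This is the common generalization of the theorems of Ollerenshaw--Br\'ee and Bhargava that the latter proposed.
\end{abstract}

\section{Introduction}

Write $[k]=\{0,\dots,k-1\}$. A \emph{face} of the grid $[k]^n$ is a $2\times2$ block of adjacent cells parallel to two of the axes. A \emph{magic-faced hypercube} of order $k\ge2$ and dimension $n\ge2$ is a bijection $A:[k]^n\to\{1,\dots,N\}$, where $N=k^n$, under which all faces have the same sum. Let $\M_k(n)$ be the number of these.

Bhargava~\cite{B} classified the magic-faced hypercubes of order $2$. He found that $\M_2(n)=2^n(n+1)!$ for even $n$ and $\M_2(n)=n2^nn!$ for odd $n$. From this he deduced the classification in order $4$, under the further condition that the lines also have the magic sum. The closest work in higher orders concerns dimension $2$. Ollerenshaw and Br\'ee~\cite{OB} counted the most-perfect squares, and Curran, Low, and Locke~\cite{CLL} determined which toroidal grids have a magic-faced labeling.

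Our aim is to extend Bhargava's classification to every order, with no condition on the lines or on the face sum. If the face sum is $4c$, then, as we show in Section~\ref{sec:coord},
\begin{equation}\label{eq:form}
A(x)=c+(-1)^{|x|}f(x),\qquad f(x)=f_1(x_1)+\dots+f_n(x_n),
\end{equation}
where $|x|=x_1+\dots+x_n$. We call the integer $w=|4c-2(N+1)|$ the \emph{defect} of $A$. It vanishes whenever $k$ is even. We call the direction $i$ \emph{regular} if the values of $f_i$ are distinct, symmetric about some point, and at least $3w/2$ apart.

In order $2$, at most one direction is irregular. In higher orders there are sporadic solutions. For example,
\begin{equation}\label{eq:example}
\begin{matrix}1&9&5\\7&4&3\\2&8&6\end{matrix}
\end{equation}
has face sum $21$, and the values of $2f_1$ and $2f_2$ are translates of the asymmetric sets $\{0,2,5\}$ and $\{0,1,8\}$. Our main theorem says that this behavior cannot accumulate as the dimension grows.

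\begin{theorem}\label{thm:main}
Magic-faced hypercubes of order $k\ge2$ exist in every dimension. Moreover, there is a number $r(k)=O(k\log^4k)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] A magic-faced hypercube of order $k$, of any dimension, has at most $r(k)$ irregular directions.
\item[\rm(b)] There is a finite, effectively computable set of seeds, depending only on $k$, such that the construction of Section~\ref{sec:seeds} produces every magic-faced hypercube of order $k$ and dimension $n>r(k)$ exactly once, and produces nothing else in those dimensions.
\end{enumerate}
\end{theorem}

In the construction, the seed occupies the irregular directions. Each remaining $f_i$ runs through a set formed from some of the digits of a mixed-radix number system. For $k=2$ there are three seeds, and we recover Bhargava's count.

To state the count in general, let $k=\prod p^{v_p}$, and put
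\[
\Omega=\sum v_p,\qquad \beta=\prod\frac1{v_p!},\qquad h=\lfloor k/2\rfloor,\qquad
u_k=\begin{cases}k!&k\text{ even},\\ \binom{h}{\lfloor h/2\rfloor}h!\,(h+1)!&k\text{ odd}.\end{cases}
\]

\begin{theorem}\label{thm:count}
For $n>r(k)$, the number $\M_k(n)$ is given exactly by the finite sum~\eqref{eq:exact}. Furthermore, as $n\to\infty$:
\begin{enumerate}
\item[\rm(a)] For every $k\ge3$, there are an effectively computable constant $c_k>0$ and integer $e_k$ such that $\M_k(n)\sim c_k\,n^{e_k}(u_k\beta)^n(\Omega n)!$.
\item[\rm(b)] If $k=2^\Omega\ge4$, then
\[
\M_k(n)\sim\frac{\Omega}{\Omega+1}\cdot\frac{2^k-2\Omega-2}{\binom{k}{k/2}}\cdot n^2\,\frac{k!^n\,(\Omega n)!}{\Omega!^n}.
\]
In particular, $\M_4(n)\sim\frac{10}{9}\,n^2\,12^n\,(2n)!$.
\end{enumerate}
\end{theorem}

We do not list all the seeds for any $k\ge3$, and we do not know whether $r(k)$ can be replaced by an absolute constant.

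\subsection*{\normalsize Associative and Most-perfect Hypercubes}

A hypercube is \emph{associative} if entries in cells opposite through the center have constant sum. For even $k$, it is \emph{complete} if $A(x)+A(x+(h,\dots,h))$ is constant, with coordinates taken modulo $k$. It is \emph{most-perfect} if it is magic-faced and complete and all of its axis-parallel lines have the same sum. Most-perfect hypercubes were counted for $n=2$ in~\cite{OB} and for $k=4$ in~\cite{B}. The general case is posed in~\cite[\S6.3]{B}.

Here no sporadic solutions occur. Define polynomials $\lambda_\ell$ and $\pi_k$, and integers $J_k(n)$, by
\[
\sum_{\ell\ge0}\lambda_\ell(t)z^\ell=e^{tz/(1+z)},\qquad
\pi_k=\sum_{\substack{k=b_1\cdots b_\ell\\ b_j\ge2}}\lambda_\ell,\qquad
J_k(n)=\int_0^\infty e^{-t}\pi_k(t)^n\,dt .
\]
The sum defining $\pi_k$ is over ordered factorizations of all lengths. If $k$ is a prime power, then $\pi_k=t^\Omega/\Omega!$ and $J_k(n)=(\Omega n)!/\Omega!^n$.

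\begin{theorem}\label{thm:perfect}
Let $k,n\ge2$.
\begin{enumerate}
\item[\rm(a)] Associative magic-faced hypercubes exist if and only if $k$ is odd or $n$ is even.
\item[\rm(b)] Most-perfect magic hypercubes exist if and only if $4\mid k$.
\end{enumerate}
In either case, when they exist, there are exactly $(2^hh!)^nJ_k(n)$ of them. They form $J_k(n)/n!$ free orbits under an action of $W(B_h)\wr S_n$ by permutations of the cells.
\end{theorem}

For $k=4$ this gives Bhargava's $4^n(2n)!$. For $k=8$ and $n=2$ it gives $8\cdot368640$, in agreement with~\cite{OB}. It also shows that there are $95{,}126{,}814{,}720$ most-perfect cubes of order $8$, and that the associative magic-faced hypercubes of a prime order and given dimension form at most one orbit.

\subsection*{\normalsize Methods and Organization}

In Section~\ref{sec:coord}, we translate the problem into two polynomial identities and recall the classification of sum systems. The link between sum systems and most-perfect squares is due to Ollerenshaw and Br\'ee~\cite{OB} and to Huxley, Lettington, and Schmidt~\cite{HLS}.

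In Section~\ref{sec:class}, we deduce Theorems~\ref{thm:main} and~\ref{thm:count} from two statements in additive number theory, which we prove in Section~\ref{sec:proofs}. The main one says that if a sum of small sets and its mirror image together fill an interval, then nearly all of the summands are symmetric. Its proof is a double count of resultants, using Smyth's theorem~\cite{S} and Lenstra's gap principle~\cite{L}. We prove Theorem~\ref{thm:perfect} in Section~\ref{sec:perfect}, and close with some questions in Section~\ref{sec:future}.

All implied constants in bounds for $r(k)$ and in Section~\ref{sec:proofs} are absolute and effective.

\section{Coordinates and sum systems}\label{sec:coord}

We identify a finite multiset $S\subset\mathbb R^\ell$ with $\sum_{s\in S}q^s$, so that products correspond to sums of multisets. A bar denotes the substitution $q\mapsto q^{-1}$. Let $I_b=[b]-\frac{b-1}2$. A function on $[k]^n$ is \emph{additive} if it is a sum of functions of the separate coordinates. Equivalently, its mixed second difference vanishes on every face.

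An array $A$ has all face sums equal to $4c$ exactly when $(-1)^{|x|}(A(x)-c)$ is additive. This proves~\eqref{eq:form}. For even $k$, it also shows that wrap-around faces have the same sum as the others. The $f_i$ are unique up to adding constants with sum zero. Put $s=\frac{N+1}2-c$, so that $w=4|s|$, and let
\[
P_i=\sum_{j\in[k]}q^{f_i(j)},\qquad M_i=\sum_{j\in[k]}(-1)^jq^{f_i(j)},\qquad P=\prod P_i,\qquad M=\prod M_i.
\]

\begin{lemma}\label{lem:coord}
The array~\eqref{eq:form} has entries $1,\dots,N$ if and only if
\begin{align}
P+\bar P&=(q^s+q^{-s})I_N,\label{eq:P}\\
M-\bar M&=(q^s-q^{-s})I_N.\label{eq:M}
\end{align}
In that case, differences of values of $f$ lie in $\frac12\Z$, and at most one $f_i$ is not injective. Moreover, $w=0$ if $k$ is even, and $w\le3k$ if $k$ is odd.
\end{lemma}

\begin{proof}
The entries are $1,\dots,N$ exactly when $\frac12(P+M)+\frac12(\bar P-\bar M)=q^sI_N$. Adding and subtracting the conjugate equation gives~\eqref{eq:P} and~\eqref{eq:M}, and conversely. By~\eqref{eq:P}, the values of $f$ lie in $\pm s+I_N$, with $4s\in\Z$, and the coefficients of $P$ are at most $2$. Two non-injective $f_i$ would give a coefficient of at least $4$.

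Summing all entries gives $Ns=\sum_x(-1)^{|x|}f(x)$. This vanishes if $k$ is even. If $k$ is odd, it equals $\sum_i\sum_j(-1)^jf_i(j)$, which is $f(0)$ plus $h$ differences of values of each $f_i$. Hence
\[
N|s|\le|f(0)|+h(\max f-\min f)\le k\max|f|\le k(|s|+N/2).
\]
Since $N\ge3k$, we get $|s|\le3k/4$.
\end{proof}

A \emph{word} is a sequence of letters $(i_1,b_1),(i_2,b_2),\dots$, with \emph{indices} $i_l\ne i_{l+1}$ and integer \emph{radices} $b_l\ge2$. The $l$th letter has \emph{place} $b_1\cdots b_{l-1}$. To each index $i$ we attach the set
\[
R_i=\sum_{l:\,i_l=i}b_1\cdots b_{l-1}\,I_{b_l},
\]
which is symmetric about $0$. We use the following theorem, which goes back to de Bruijn~\cite{dB}.

\begin{theorem}[{\cite[Theorem 6.7]{HLS}}]\label{thm:HLS}
The sets $R_i$ of a word have direct sum $I_{b_1b_2\cdots}$. Every decomposition of an interval of integers as a direct sum of indexed sets arises in this way, up to translating the summands, from a unique word.
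\end{theorem}

Consider the words having $n$ ordinary indices, each with $|R_i|=k$, and one further index $*$ whose radices form a prescribed sequence of length $\ell$. Let $J(n,\ell)$ be their number. Let $J^\circ(n,\ell)$ be the number that begin and end with a $*$-letter.

\begin{lemma}\label{lem:words}
For $n\ge1$, we have
\[
J(n,\ell)=\int_0^\infty e^{-t}\pi_k^n\lambda_\ell\,dt,\qquad J^\circ(n,\ell)=\int_0^\infty e^{-t}\pi_k^n\lambda_\ell''\,dt.
\]
For fixed $j$, we have $\int_0^\infty e^{-t}\pi_k^nt^j\,dt\sim C_k\beta^n(\Omega n+j)!$, where $C_k>0$. If $k$ is a prime power, then $C_k=1$.
\end{lemma}

The case $J(n,0)=J_k(n)$ is equivalent to~\cite[Theorem 4]{LS}, and the integral method is classical (see~\cite{G}).

\begin{proof}
Sequences of indices without equal neighbors have generating function
\[
\Bigl(1-\sum_i\frac{z_i}{1+z_i}\Bigr)^{-1}=\int_0^\infty e^{-t}\prod_ie^{tz_i/(1+z_i)}\,dt .
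\]
Extracting coefficients and summing over the choices of radices gives $J(n,\ell)$. Prefixing a $*$ is a bijection from sequences that do not begin with $*$ to those that do. So prescribing a $*$ at one end multiplies the generating function by $z_*/(1+z_*)$, as does differentiating $e^{tz_*/(1+z_*)}$ in $t$. This gives $J^\circ(n,\ell)$.

Since $\lambda_\ell$ has leading term $t^\ell/\ell!$, we have $\pi_k=\beta t^\Omega(1+b/t+O(t^{-2}))$ for some $b$. Also $|\pi_k|\le\beta(t+b')^\Omega$ on $[0,\infty)$ for some $b'\ge0$. The mass of $e^{-t}(t+b')^{\Omega n+j}$ concentrates at $t\sim\Omega n$, where $(\pi_k/\beta t^\Omega)^n\to e^{b/\Omega}$. Thus $C_k=e^{b/\Omega}$.
\end{proof}

\section{The classification: Proofs of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:class}

We first state the two results whose proofs are postponed to Section~\ref{sec:proofs}. Call an expression $E$ \emph{reciprocal} if $\bar E$ is $\pm E$ times a monomial. For a multiset, this means that it is symmetric about a point. Let $\tau$ be the divisor function.

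\begin{proposition}\label{prop:key}
Let $P_1,\dots,P_n$ be multisets of real numbers, each having between $2$ and $k$ elements, with differences in $\frac12\Z$. Suppose that $P=\prod P_i$ satisfies~\eqref{eq:P} for some integers $N$ and $w=4|s|\le3k$. Then the number of nonreciprocal $P_i$ is
\[
O\bigl(k\log^2k\cdot\log(k\,\tau(N)\log2N)\bigr).
\]
Suppose also that $s\ne0$, that $M_i$ is obtained by attaching signs to the elements of $P_i$, and that $M=\prod M_i$ satisfies~\eqref{eq:M}. Then the same bound holds for the number of nonreciprocal $M_i$.
\end{proposition}

If $N\le k^{2m}$ and every prime factor of $N$ divides $6k$, then $\tau(N)\le(1+2m\log_2k)^{2+\log_2k}$. In that case the bound is
\begin{equation}\label{eq:bound}
O\bigl(k\log^3k\cdot\log(km)\bigr).
\end{equation}

For odd $w$, we work with the variable $y=q^{1/2}$, that is, we double all exponents. Let $\N=\{0,1,\dots\}$ and $\Psi=(1+y^w)/(1+y)$. The semigroup $\Sigma=2\N\cup(w+2\N)$ contains every integer $\ge w$ and has series $\Psi/(1-y)$. For $a\ge w$, the Ap\'ery set
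\[
K_a=\Sigma\setminus(a+\Sigma)=\Psi\cdot(1+y+\dots+y^{a-1})
\]
is symmetric, has diameter $a+w-2$, and has one element in each class modulo $a$.

\begin{lemma}\label{lem:apery}
Let $w$ be odd, and let $X,Y\subset\N$ satisfy $XY=(1+y^w)(1+y^2+\dots+y^{2N-2})$. Suppose that $X$ has a least positive element $a$, and that $a\ge3w$. Then there is a set $W\supset[a]$ with $X\oplus W=[2N]$ and $Y=\Psi W$.
\end{lemma}

\subsection{Seeds and the construction}\label{sec:seeds}

Let either $w=0$, or $k$ and $w$ both be odd with $w\le3k$. Let $a_1,\dots,a_\ell\ge2$ be integers.
\begin{itemize}
\item If $w=0$, put $\theta=1$ and $B=I_{a_1}\times\dots\times I_{a_\ell}$. Call a vector $p$ of positive integers \emph{spaced} if $p_{j+1}\ge2a_jp_j$ for all $j<\ell$.
\item If $w$ is odd, require that $\ell\ge2$, that $a_1\ge3w$, and that $a_\ell$ be even. Put $\theta=\frac12$, and define the box $B$ as before, but with $I_{a_1}$ replaced by the translate of $K_{a_1}$ centered at $0$. Call $p$ \emph{spaced} if $p_1=1$ and $p_{j+1}\ge3a_jp_j$ for all $j<\ell$.
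\end{itemize}

Let $d_j$ be the width of $B$ in the $j$th coordinate. In both cases, a spaced vector satisfies $p_{j+1}\ge(2d_j+1)p_j$, and so $\sum_{j<J}2d_jp_j<p_J$ for every $J$. Hence $z\mapsto p\cdot z$ is injective on $B+B$. It follows that a map $g:[k]^m\to B$ is additive if and only if $p\cdot g$ is. It also follows that the image of a line under $g$ is symmetric if and only if its image under $p\cdot g$ is. For odd $w$, points of $B$ that differ outside the first coordinate have images more than $p_2/2>3w$ apart. Thus the regularity of a direction of $\theta\,p\cdot g$, with respect to the defect $w$, does not depend on $p$. We may therefore speak of regular directions of $g$.

Put $G=\sum_xq^{g(x)}$ and $G_-=\sum_x(-1)^{|x|}q^{g(x)}$. A \emph{seed} of dimension $m\ge0$ consists of $w$, a box $B$, and an additive map $g:[k]^m\to B$ with no regular direction, such that:
\begin{itemize}
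\item if $w=0$, then $G+\bar G=2B$, and $\bar G_-=\eta G_-$ for a sign $\eta$;
\item if $w$ is odd, then $G+\bar G=B$, and the coordinate sum of $g(x)-g(x')$ is congruent to $|x|-|x'|$ modulo $2$ for all $x,x'$.
\end{itemize}
The \emph{trivial seed} has $w=m=\ell=0$.

\medskip\noindent\textbf{The construction.} Given a seed and $n>m$, make the following choices.
\begin{enumerate}
\item Choose an $m$-element set $D\subset\{1,\dots,n\}$.
\item Choose a word on the indices $*$ and $i\notin D$, with $|R_i|=k$ and with $*$-radices $a_1,\dots,a_\ell$ in order. If $w$ is odd, the word must begin and end with $*$. The places of the $*$-letters form a spaced vector $p$.
\item Choose bijections $\phi_i:[k]\to R_i$ for $i\notin D$, subject to the following rules.
\begin{itemize}
\item If $w=0$ and $G_-=0$, they are arbitrary.
\item If $w=0$ and $G_-\ne0$, each $M_i=\sum_j(-1)^jq^{\phi_i(j)}$ must satisfy $\bar M_i=\eta_iM_i$ for a sign $\eta_i$, and $\prod\eta_i=\eta$.
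\item If $w$ is odd, we require $\phi_i(j)-\phi_i(j')\equiv j-j'\pmod2$.
\end{itemize}
\end{enumerate}
Then define $A$ by~\eqref{eq:form}, with
\[
f(x)=\theta\Bigl(p\cdot g(x_D)+\sum_{i\notin D}\phi_i(x_i)\Bigr)
\]
and with $c$ chosen so that the least entry is $1$.

The irregular directions of this $f$ are exactly those in $D$. Indeed, for odd $w$ the elements of each $R_i$ are at least $a_1\ge3w$ apart. We shall see that $A$ is magic-faced with defect $w$. Consequently $A$ determines $w$, $D$, the sets $R_i$, and the maps $\phi_i$. It then determines the word, by Theorem~\ref{thm:HLS}, and finally the seed. So no hypercube is produced twice.

\subsection{The defect is zero}

Let $f$ be additive, and let $D$ be its set of irregular directions. For $i\notin D$, normalize $f_i$ so that its image $R_i$ is symmetric about $0$. Write $f=f_D+\sum_{i\notin D}f_i$. Let $R=\prod_{i\notin D} R_i$, and let $Q$ and $Q_-$ be the unsigned and signed series of $f_D$.

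Equation~\eqref{eq:P} reads $R(Q+\bar Q)=2I_N$. The lowest coefficient of $R$ is $1$, so $W=I_N/R=\frac12(Q+\bar Q)$ has integer coefficients. They are nonnegative, so $W$ is a set and $W\oplus\bigoplus R_i=I_N$. By Theorem~\ref{thm:HLS}, equation~\eqref{eq:P} therefore holds exactly when the $R_i$ come from a word and $Q+\bar Q=2(p\cdot B)$. Here $B$ and $p$ record the radices and places of the $*$-letters. Equivalently, $f_D=p\cdot g$ for an additive map $g$ with $G+\bar G=2B$.

Equation~\eqref{eq:M} reads $Q_-\prod M_i=\bar Q_-\prod\bar M_i$. On both sides the factors are supported on $W$ and on the $R_i$, and these sets have direct sum. So this is an equality of pure tensors. Each $M_i$ is nonzero. Hence the equation holds if and only if either $Q_-=0$, or each factor is proportional to its conjugate and the constants have product $1$. The constants are $\pm1$ because conjugation is an involution. These are the conditions in the construction, which thus yields exactly the hypercubes of defect zero that have a regular direction.

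\subsection{The defect is nonzero}

Now $k$ and $N$ are odd.

\medskip\noindent\textbf{Even defect.} Suppose that $w=2u>0$. We show that $n=O(k\log^4k)$.

Since $2c\in\Z$, the values of $f$ differ by integers. So, up to monomials, $P_i$ and $M_i$ lie in $\Z[q]$. Consider the indices $i$ for which both are reciprocal. By~\eqref{eq:P} and~\eqref{eq:M}, the product of these $P_i$ divides $(1+q^u)(1-q^N)$, and the product of these $M_i$ divides $(1-q^u)(1-q^N)$.

As $P_i(1)=k$, each such $P_i$ has a cyclotomic factor $\Phi_v$, where $v$ is a power of an odd prime. We have $M_i\equiv P_i\pmod2$, so $M_i$ has a root of order $v$ in $\overline{\mathbb F}_2$. Hence $M_i$ has a factor $\Phi_{2^jv}$. Since $M_i(1)=1$, we must have $j\ge1$, and so this factor is coprime to $1-q^N$. There are therefore at most $u$ such indices. By~\eqref{eq:bound}, we get $n\le3k+O(k\log^3k\log(kn))$, which gives the claim.

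\medskip\noindent\textbf{Odd defect.} Suppose that $w$ is odd. Since $A$ is integral and $4c$ is odd,
\begin{equation}\label{eq:parity}
2f(x)-2f(x')\equiv|x|-|x'|\pmod2 .
\end{equation}
Conversely, suppose that~\eqref{eq:P} and~\eqref{eq:parity} hold. Then $f$ takes values in $\frac14+\frac12\Z$, so the numbers $(-1)^{|x|}f(x)$ lie in one class modulo $1$ and their negatives lie in another. By~\eqref{eq:P}, they make up one of the two intervals $\pm\frac w4+I_N$. Thus~\eqref{eq:P} and~\eqref{eq:parity} characterize the hypercubes of defect $w$.

Suppose that some direction is regular. Define $D$, $R_i$, $R$, and $Q$ as before, but for $2f$. Up to monomials,~\eqref{eq:P} reads
\[
R(Q+\bar Q)=(1+y^w)(1+y^2+\dots+y^{2N-2}).
\]
The elements of each $R_i$ are at least $3w$ apart, so Lemma~\ref{lem:apery} applies to translates of $R$ and $Q+\bar Q$. By Theorem~\ref{thm:HLS}, the sets $R_i$ and $W$ come from a word with first letter $(*,a)$, where $a\ge3w$. The set $Q+\bar Q$ is obtained from $W$ by replacing its lowest digit set $[a]$ with $K_a$ and centering.

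By~\eqref{eq:parity}, the two parity classes of $R_i$ have sizes $h+1$ and $h$. Equivalently, $|R_i(-1)|=1$. A letter with odd radix $b$ contributes a factor $1$ to $|R_i(-1)|$ if its place is odd, and a factor $b$ if its place is even. So all ordinary letters must have odd places. The unique even radix belongs to a $*$-letter, which must then be the last letter.

Thus $Q+\bar Q=p\cdot B$ for a box $B$ as in Section~\ref{sec:seeds}, and all the $p_j$ are odd. Condition~\eqref{eq:parity} now becomes the parity conditions on $g$ and on the $\phi_i$. Conversely, any data in the construction satisfy~\eqref{eq:P} and~\eqref{eq:parity}. So the construction yields exactly the hypercubes of odd defect that have a regular direction.

\subsection{There are finitely many seeds}

Consider a seed of dimension $m\ge1$. Put $b=2$ if $w=0$, and $b=3$ otherwise. Take $p_1=1$ and $p_{j+1}=ba_jp_j$. Let $P_1,\dots,P_m$ be the multisets belonging to the directions of $\theta\,p\cdot g$. Adjoin the symmetric sets $\theta a_jp_jI_b$ for $j<\ell$, which supply the missing digits. The product of all these factors satisfies~\eqref{eq:P} with $N=b^{\ell-1}k^m\le k^{2m}$.

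By~\eqref{eq:bound}, only $O(k\log^3k\log(km))$ of $P_1,\dots,P_m$ are asymmetric. At most one has a repeated element. If $w$ is odd, then $P$ is a set, so two factors cannot share a nonzero difference. Hence at most $3w$ factors have two elements less than $3w/2$ apart. All $m$ directions are irregular, so
\[
m\le1+9k+O(k\log^3k\log(km)),
\]
which gives $m=O(k\log^4k)$.

The same count applies directly to a hypercube with no regular direction, taking $m=n$ and $N=k^n$. Together with the bound for even defect, this gives a number $r(k)$ as in Theorem~\ref{thm:main}(a). For each $m$ there are only finitely many boxes and maps $g$, so Theorem~\ref{thm:main}(b) follows.

For existence, use the trivial seed when $k$ is odd. When $k$ is even, use the seed with $m=1$, $B=I_k$, and $g(2j)=g(2j+1)=j+\frac12$, for which $G_-=0$. This proves Theorem~\ref{thm:main}.

\subsection{Counting}

Let $u_\pm$ be the number of bijections $\phi_i$ with $\bar M_i=\pm M_i$. The sign is $+$ when negation preserves the set $\{\phi_i(j):j\text{ even}\}$, and $-$ when it carries that set to its complement in $R_i$. For odd $k$, this gives $u_+=u_k$ and $u_-=0$. For even $k$, it gives $u_-=2^hh!^2$ and $u_+=\binom h{h/2}h!^2$, where $u_+=0$ if $h$ is odd.

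For a seed $S$, the number of ways to choose $n'$ bijections $\phi_i$ is therefore
\[
O_S(n')=\begin{cases}
k!^{n'}&w=0,\ G_-=0,\\
\frac12\bigl((u_++u_-)^{n'}+\eta(u_+-u_-)^{n'}\bigr)&w=0,\ G_-\ne0,\\
(h!\,(h+1)!)^{n'}&w\text{ odd}.
\end{cases}
\]
Put $\lambda_S=\lambda_\ell$ if $w=0$, and $\lambda_S=\lambda_\ell''$ otherwise. By Theorem~\ref{thm:main} and Lemma~\ref{lem:words}, for $n>r(k)$ we have
\begin{equation}\label{eq:exact}
\M_k(n)=\sum_S\binom nm\,O_S(n-m)\int_0^\infty e^{-t}\pi_k(t)^{n-m}\lambda_S(t)\,dt ,
\end{equation}
where $m$ is the dimension of $S$.

When $k=2$, an irregular $f_i$ is constant. So the only seeds are the trivial one and the two constant maps $[2]\to I_2$. The trivial seed contributes $2^nn!$ if $n$ is even and $0$ otherwise. The other two together contribute $n2^nn!$. This is Bhargava's formula.

Now let $k\ge3$. In every case $O_S(n')=\gamma_Su_k^{n'}+O(\tilde u^{n'})$, for some $\gamma_S\ge0$ and $\tilde u<u_k$. (For even $k$, we use $u_++u_-\le k!$ and $|u_+-u_-|\le2^hh!^2<k!$.) Moreover, $\gamma_S=1$ for the seeds used above to prove existence. By Lemma~\ref{lem:words}, a seed with $\gamma_S>0$ contributes asymptotically a positive constant times
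\[
n^{e(S)}(u_k\beta)^n(\Omega n)!,\qquad\text{where } e(S)=m+\deg\lambda_S-\Omega m .
\]
The other seeds contribute exponentially less. This proves Theorem~\ref{thm:count}(a).

\subsection{The order is a power of 2}

Let $k=2^\Omega\ge4$. Then $e(S)=m-\delta$, where $\delta=\sum_j(\log_2a_j-1)$. We determine the seeds with $e(S)\ge2$, so we may assume that $m\ge2$.

Write $G=G_1\cdots G_m$, with one factor for each direction. Call a coordinate of $B$ \emph{short} if $a_j=2$. At most one factor varies in a given short coordinate $z$. Whenever that factor is divisible by $z^{1/2}+z^{-1/2}$, divide both it and $B$ by this binomial. This preserves the equation $G+\bar G=2B$, the value of $\delta$, and the irregularity of each factor. The size of each factor remains a power of $2$.

We claim that when no more divisions are possible, at most one factor varies in short coordinates. Otherwise, we could write
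\[
G=T\,(z^{1/2}U+z^{-1/2}V)(z'^{1/2}U'+z'^{-1/2}V'),\qquad U\ne V,\quad U'\ne V',
\]
where $T,U,V,U',V'$ are nonempty multisets that do not involve $z$ or $z'$. Let $B_0$ be the box in the other coordinates. Comparing coefficients gives
\[
TUU'+\overline{TVV'}=2B_0=TUV'+\overline{TVU'}.
\]
Regard these as trigonometric polynomials, so that the bar is complex conjugation. Subtracting gives $TU(U'-V')=\overline{TV(U'-V')}$, so $|U|=|V|$ pointwise. Likewise $|U'|=|V'|$. Two complex numbers with equal modulus and nonzero real sum are conjugate. Hence $UU'=VV'$ and $UV'=VU'$. Adding these gives $U=V$, a contradiction.

So, after renumbering, $G=G_1T$, where $T=G_2\cdots G_m$ does not involve the $b$ remaining short coordinates. Write $B=I_2^b\times B'$. The multiset $G_1+\bar G_1$ projects onto $I_2^b$, so $2^b\le2G_1(1)$. There are two cases.

\medskip\noindent\textbf{Case 1: $2^b\le G_1(1)$.} Then $|B'|\ge T(1)$. An irregular factor has at least four elements unless it has a repeated element. At most one factor has a repeated element, so $T(1)\ge2\cdot4^{m-2}$. All sides of $B'$ are at least $4$, so $\delta\ge\frac12\log_2|B'|\ge m-\frac32$. Hence $e(S)\le1$.

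\medskip\noindent\textbf{Case 2: $2^b=2G_1(1)$.} Exactly one point of $G_1+\bar G_1$ lies above each point of $I_2^b$. So a translate of $T$ equals $2B'$. Up to a monomial, $B'$ is a product of cyclotomic polynomials in single variables, so each of $G_2,\dots,G_m$ is symmetric. Each of them therefore has a repeated element, which forces $m=2$. Thus $e(S)\le2$, with equality exactly when $\delta=0$.

\medskip
Undoing the divisions, we find that a seed with $e(S)=2$ has $B=I_2^{2\Omega}$. One factor is a doubled subcube of dimension $\Omega-1$. The other is an asymmetric set $G_1$ containing one point from each antipodal pair of the complementary subcube, which has dimension $\Omega+1$.

There are $2^k$ ways to choose one point from each antipodal pair. If the resulting set is symmetric about $\gamma$, then $q^\gamma+q^{-\gamma}$ divides the subcube, so the set is a facet. This leaves $2^k-2\Omega-2$ choices for $G_1$.

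The support of $G_-$ is disjoint from its negative, so the seed condition forces $G_-=0$. Equivalently, each point of the doubled subcube occurs once at an even position and once at an odd position. The number of seeds with $e(S)=2$ is therefore
\[
2\binom{2\Omega}{\Omega-1}(2^k-2\Omega-2)\,k!\,h!^2 .
\]
By Lemma~\ref{lem:words}, each contributes asymptotically $\frac{n^2}2\,k!^{n-2}\,(\Omega n)!/(\Omega!^{n-2}(2\Omega)!)$ to~\eqref{eq:exact}. Multiplying proves Theorem~\ref{thm:count}(b).

\section{Proofs of Proposition~\ref{prop:key} and Lemma~\ref{lem:apery}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:key}}

For $E\in\Z[y]$ with $E(0)\ne0$, let $E^*=y^{\deg E}E(1/y)$. Let $\|E\|$ be the sum of the absolute values of the coefficients, and let $\mu(E)$ be the logarithmic Mahler measure. Then $\mu$ is additive on products, and $0\le\mu(E)\le\log\|E\|$. Smyth's theorem~\cite{S} states that if $\psi\in\Z[y]$ is irreducible, $\psi(0)\ne0$, and $\psi^*\ne\pm\psi$, then
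\[
\mu(\psi)\ge\log1.3247\ldots>\tfrac14 .
\]
For coprime $E,E'\in\Z[y]$, put $\rho(E,E')=\log|\Res(E,E')|\ge0$. This is additive in each argument.

\medskip\noindent\textbf{Step 1: Setup.} Since $N=P(1)\ge2^n$, the proposition is trivial if $w>2N$. So assume that $w\le2N$. Put $y=q^{1/2}$. Let $E_i\in\Z[y]$ be $P_i$ (or $M_i$, for the second assertion) divided by its lowest monomial, and put $E=\prod E_i$. All exponents of $P$, $\bar P$, $M$, and $\bar M$ occur on the right side of~\eqref{eq:P}. So our equation becomes
\[
y^aE\pm y^bE^*=\pm H,\qquad H=(1\pm y^w)(1+y^2+\dots+y^{2N-2})\ne0,
\]
with integers $a,b\ge0$ and $b+\deg E\le\deg H\le4N$.

Let $\F$ be the list of nonreciprocal irreducible factors of the $E_i$, with multiplicity, and let $\nu$ be its length. It suffices to bound $\nu$. By Smyth's theorem, each $E_i$ contributes at most $4\log k$ members. No $\psi\in\F$ divides $E^*$, since it would then divide $H$, whose roots are roots of unity. Call $\psi$ a \emph{unit} if its leading and constant coefficients are $\pm1$. The coefficients of $E$ are at most $2$ in absolute value, so all but at most two members of $\F$ are units.

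Write $E=CF$, where $F=\prod_{\psi\in\F}\psi$ and $C^*=\pm C$. Then $Z=y^aF\pm y^bF^*$ satisfies $CZ=\pm H$, and $L:=\deg Z\ge b+\deg F$. If $\psi\in\F$ has leading coefficient $\psi_0$, then
\[
\Res(\psi,Z)=\pm\psi(0)^b\,\psi_0^{L-b-\deg F}\,\Res(\psi,F^*).
\]
Hence
\begin{equation}\label{eq:row}
\sum_{\chi\in\F}\rho(\psi,\chi^*)\le\rho(\psi,Z),\qquad\text{with equality if $\psi$ is a unit.}
\end{equation}
We shall estimate the entries and row sums of the symmetric matrix $\bigl(\rho(\psi,\chi^*)\bigr)_{\psi,\chi\in\F}$.

\medskip\noindent\textbf{Step 2: The entries.} We use the gap argument of Lenstra~\cite{L}. Let $\chi\in\F$ divide $E_i$, let $d=\deg\chi$, and let $\alpha$ be a root of $\chi$. Suppose that $E_i=U+U'$, where $\deg U\le u$ and $y^{u+\gamma}\mid U'$, and that $U(\alpha)\ne0$.

At each place of $\mathbb Q(\alpha)$, the number $|U(\alpha)|=|U'(\alpha)|$ is at most $|\alpha|^u$ if $|\alpha|>1$, and at most $|\alpha|^{u+\gamma}$ otherwise, up to a factor $k$ at the infinite places. The product formula gives $\gamma\mu(\chi)/d\le\log k$, so $\gamma<4d\log k$.

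Cut $P_i$ (with exponents in $y$) into \emph{clusters} at all gaps of length at least $4d\log k$. We have shown that $\chi$ divides each of the corresponding pieces of $E_i$. Each cluster has diameter less than $\Delta d$, where $\Delta=\lceil4k\log k\rceil$.

Given $\psi\in\F$, some piece is not divisible by $\psi^*$. Dividing that piece by its lowest monomial, we obtain $U\in\Z[y]$ with
\begin{equation}\label{eq:U}
\|U\|\le k,\qquad \deg U\le\min(\Delta\deg\chi,\,4N),\qquad\chi\mid U,\qquad\psi\nmid U^*.
\end{equation}
Since $\rho(\psi,\chi^*)\le\rho(\psi,U^*)\le\deg\psi\cdot\log k+\deg U\cdot\mu(\psi)$, we conclude that
\begin{equation}\label{eq:entry}
\rho(\psi,\chi^*)\le2\Delta\log k\cdot\max(\deg\psi,\deg\chi).
\end{equation}

\medskip\noindent\textbf{Step 3: The degrees are spread out.} For an integer $x\ge1$, let $V_i(x)$ be the largest number of elements of $P_i$, with multiplicity, in a window of $x$ consecutive exponents of $y$. Let $V(x)=\prod V_i(x)$. The sums of elements from such windows occupy at most $nx$ consecutive exponents, each at most twice. So $V(x)\le2nx$.

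If $x\le\deg H$, then the lowest $x$ exponents on the right side of~\eqref{eq:P} carry at least $x/2$ terms. Each of $P$ and $\bar P$ supplies at most $V(x)$ of these. So $V(x)\ge x/4$.

For all but at most one $i$, the multiset $P_i$ is a set, and so $E_i$ has the same support as $P_i$ up to translation. Suppose that such an $E_i$ has a factor in $\F$ of degree $d$. Then every cluster from Step~2 has diameter at least $d$ and less than $\Delta d$. A window of length $d$ meets only one cluster and does not contain all of it. Hence
\[
V_i(\Delta d)\ge V_i(d)+1\ge(1+1/k)V_i(d).
\]
If $j$ of these $E_i$ have a factor in $\F$ with degree in $[x,L]$, then
\[
(1+1/k)^j\le V(\Delta L)/V(x)\le8n\Delta L/x.
\]
Thus, for $1\le x\le L$,
\begin{equation}\label{eq:spread}
\#\{\psi\in\F:\deg\psi\ge x\}=O\bigl(k\log k\cdot\log(8n\Delta L/x)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 4: An upper bound for the rows.} The polynomial $Z$ is $\pm1$ or $\pm2$ times a product of cyclotomic polynomials $\Phi_v$. Let $\psi\in\F$ divide $E_i$. If $\Phi_v\nmid E_i$, then $\rho(\psi,\Phi_v)\le\rho(E_i,\Phi_v)\le\deg\Phi_v\cdot\log k$.

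If $\Phi_v$ divides both $Z$ and $E_i$, then $\Phi_v^2\mid H$. In that case $\Phi_v$ divides $1\pm y^w$, and it divides each of $Z$ and $E_i$ exactly once. At a root $\zeta$ of $\Phi_v$, the number $\psi(\zeta)$ then divides the nonzero algebraic integer $E_i'(\zeta)$, whose conjugates are at most $4kN$ in absolute value. These $\Phi_v$ have total degree at most $w$. Therefore
\begin{equation}\label{eq:upper}
\rho(\psi,Z)\le L\log2k+w\log4kN .
\end{equation}

\medskip\noindent\textbf{Step 5: A lower bound for the rows.} Let $\psi\in\F$ be a unit of degree $d$. It has no root on the unit circle, since such a root would also be a root of $\psi^*$. For a root $\alpha$, let $\alpha'$ be whichever of $\alpha^{\pm1}$ lies inside the circle. Since $Z^*=\pm Z$,
\[
\rho(\psi,Z)=L\mu(\psi)+\sum_\alpha\log|Z(\alpha')|.
\]
Each $\Phi_v$ is, up to sign, a product of at most $\tau(v)$ factors $(1-y^j)^{\pm1}$. Each $v$ occurring in $Z$ occurs at most twice and divides $2N\max(w,1)$. Hence
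\[
|Z(\alpha')|\ge\Bigl(\frac{1-|\alpha'|}2\Bigr)^\kappa,\qquad\text{where }\kappa=2(6k\tau(N))^2 .
\]

Take $U$ as in~\eqref{eq:U} with $\chi=\psi$, and put $u=\deg U$. On the unit circle we have $|U|=|U^*|$, and on the unit disc both derivatives are at most $ku$. One of $U,U^*$ vanishes at $\alpha'$. Comparing with the nearest point of the circle, we see that the other is at most $2ku(1-|\alpha'|)$ at $\alpha'$. In either case,
\[
|U^*(\alpha)|\le2ku\,(1-|\alpha'|)\max(1,|\alpha|)^u .
\]
The product of the left sides over all $\alpha$ is a positive integer. So
\[
\sum_\alpha\log\frac2{1-|\alpha'|}\le d\log4ku+u\mu(\psi)\le d\,(\log16kN+\Delta\log k).
\]
By Smyth's theorem, we obtain
\begin{equation}\label{eq:lower}
\rho(\psi,Z)\ge L/4-\kappa d\,(\log16kN+\Delta\log k).
\end{equation}

\medskip\noindent\textbf{Step 6: Conclusion.} Let $\Theta=(k\,\tau(N)\log2N)^{c_0}$, where $c_0$ is a sufficiently large absolute constant. Call $\psi\in\F$ \emph{small} if it is a unit of degree at most $L/\Theta$, and \emph{large} otherwise. Recall that $n\le\log_2N$ and $\nu\le4n\log k$. By~\eqref{eq:spread}, the number $\nu'$ of large members is $O(k\log k\log\Theta)$. We may assume that some member is small, so that $L\ge\Theta$.

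Let $\psi$ be small. By~\eqref{eq:row} and~\eqref{eq:lower}, its row sum is at least $3L/16$. By~\eqref{eq:entry}, the small columns contribute at most $2\nu\Delta L\log k/\Theta\le L/16$ to that sum. So the large columns contribute at least $L/8$.

On the other hand, by symmetry,~\eqref{eq:row}, and~\eqref{eq:upper}, each column has sum at most $L(1+\log2k)$. All entries are nonnegative, so
\[
(\nu-\nu')L/8\le\nu'L(1+\log2k).
\]
Thus $\nu=O(k\log^2k\log\Theta)$, as required.\qed

\subsection{Proof of Lemma~\ref{lem:apery}}

We adapt de Bruijn's induction~\cite{dB} from $\N$ to $\Sigma$. Put $\tilde Y=Y\oplus2N\N$, so that $X\oplus\tilde Y=\Sigma$. Every element of $\Sigma$ below $a$ lies in $\tilde Y$.

For $0<t<w$, the identity $(a+t)+w=a+(w+t)$ shows that $a+t\notin X$. Since $K_a\subset[0,a+w)$ is disjoint from $a+\Sigma$, it follows that $K_a\subset\tilde Y$ and $K_a\cap X=\{0\}$.

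The blocks $ja+K_a$, for $j\ge0$, partition $\Sigma$. We claim that each block meets $X$ at most in $ja$, and is either contained in $\tilde Y$ or disjoint from it. Let $j\ge1$, and assume the claim for the earlier blocks. A sum of elements from blocks $i$ and $i'$ lies in a block of index at least $i+i'$. So each element of block $j$ is represented in one of three ways:
\begin{enumerate}
\item[(i)] both summands come from earlier blocks;
\item[(ii)] it is an element of $X$ in block $j$ plus an element of $K_a$;
\item[(iii)] it lies in $\tilde Y$.
\end{enumerate}
If (i) occurs once, then by induction it accounts for the whole block, which therefore misses both $X$ and $\tilde Y$. If $ja\in X$, then the sums $ja+K_a$ account for the whole block. In both cases the claim holds.

In the remaining case, suppose that $X$ meets the block, and let $ja+r$ be the least element of the intersection. Then $r>0$, and all smaller elements of the block lie in $\tilde Y$. Put $r''=0$ if $r\le a-w$, and $r''=2w$ otherwise. Then $r''\in K_a$ and $r''<r$. Also, $r'=a+r''-r$ lies in $[w,a)\subset\tilde Y$. So
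\[
(ja+r)+r'=a+(ja+r'')
\]
gives two representations of one number, a contradiction. Hence $X$ misses the block, and the block lies in $\tilde Y$. This proves the claim.

In particular, $X$ is a nonconstant polynomial in $y^a$. Its roots are roots of unity and $X(1)\ne0$, so it has a root whose order is a multiple of $a$. That order exceeds $2w$, so it divides $2N$. Hence $a\mid2N$, and
\[
XY=K_a\cdot(1+y^a+\dots+y^{2N-a}).
\]
Let $Y_0=Y\cap a\Z$. Taking the terms with exponent divisible by $a$ gives $XY_0=1+y^a+\dots+y^{2N-a}$, and so $Y=K_aY_0$. The set $W=[a]\oplus Y_0$ has the required properties.\qed

\section{Associative and most-perfect hypercubes: Proof of Theorem~\ref{thm:perfect}}\label{sec:perfect}

Let $\sigma$ be the involution $j\mapsto k-1-j$ of $[k]$ in the associative case, and $j\mapsto j+h\bmod k$ in the complete case. Let it act on all coordinates at once. Then $|\sigma x|\equiv|x|+\epsilon\pmod2$, where $\epsilon=n(k-1)$ or $\epsilon=nh$, respectively. The condition $A(x)+A(\sigma x)=N+1$ reads
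\[
(-1)^{|x|}\bigl(f(x)+(-1)^\epsilon f(\sigma x)\bigr)=2s .
\]
The left side sums to zero on each face. So the condition says that $s=0$ and $f(\sigma x)=-(-1)^\epsilon f(x)$.

Suppose that $\epsilon$ is odd. Then each $f_i\circ\sigma-f_i$ is constant, and hence zero, since its values sum to zero. Applying $\sigma$ in just two coordinates then gives a different cell with the same entry. So there are no solutions.

Suppose that $\epsilon$ is even. We may normalize the $f_i$, in exactly one way, so that $f_i\circ\sigma=-f_i$. Then $\bar P=P$ and $\bar M=M$, so the conditions of Lemma~\ref{lem:coord} reduce to $P=I_N$. By Theorem~\ref{thm:HLS} and Lemma~\ref{lem:words}, there are $J_k(n)$ choices for the images $R_i$. For each $i$, there are $2^hh!$ bijections $f_i:[k]\to R_i$ with $f_i\circ\sigma=-f_i$. This proves (a) and the associated count, and it also counts the complete magic-faced hypercubes.

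For even $k$, the lines in direction $i$ have sums $kc\pm\sum_j(-1)^jf_i(j)$, and both signs occur. So a complete magic-faced hypercube is most-perfect exactly when all these alternating sums vanish. If $4\mid k$, the terms $j$ and $j+h$ cancel, and the condition is automatic. If $k\equiv2\pmod4$, the alternating sum equals $2\sum_{j\text{ even}}f_i(j)$. Since $I_N\subset\frac12+\Z$, some $R_i$ lies in $\frac12+\Z$. A sum of an odd number $h$ of its elements cannot vanish. This proves (b) and its count.

Finally, the centralizer of $\sigma$ in the symmetric group on $[k]$ is $W(B_h)$. So the group $W(B_h)\wr S_n$ acts on $[k]^n$, and it acts on our solutions by $f\mapsto f\circ\gamma$. The action is free because $f$ is injective. It is induced by permutations of the cells, since
\[
c+(-1)^{|x|}f(\gamma x)=A\bigl(\sigma^{|x|+|\gamma x|}\gamma x\bigr).
\]
The group has order $(2^hh!)^nn!$, so there are $J_k(n)/n!$ orbits.\qed

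\section{Additional Properties and Future Directions}\label{sec:future}

When $k$ is an odd prime, we have $\pi_k=t$, and $\binom nm(n-m+j)!/n!$ is a polynomial in $n$. So~\eqref{eq:exact} takes the form
\[
\M_k(n)=n!\,\bigl(Q_1(n)\,u_k^n+Q_2(n)\,(h!\,(h+1)!)^n\bigr)\qquad(n>r(k)),
\]
with polynomials $Q_1$ and $Q_2$. In particular, $\M_3(n)$ is eventually $2^nn!$ times a polynomial in $n$, in close analogy with order $2$.

Three questions remain open.
\begin{itemize}
\item Is the number of irregular directions bounded by an absolute constant? The main loss in our bound comes from the ratio $1+1/k$ in Step~3 of Section~\ref{sec:proofs}.
\item What are the seeds of orders $3$ and $4$? The square~\eqref{eq:example} comes from a tiling of $[18]$ by the set $\{0,2,5\}$ and its mirror image. A description of the seeds that is uniform in $k$ would have to account for tilings of this kind.
\item What are $c_k$ and $e_k$ when $k$ is not a power of $2$?
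\end{itemize}

\end{document}
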